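\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\weaklyto}{\rightharpoonup}
\newcommand{\WOT}{\overset{\mathrm{WOT}}{\to}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Generalised derivatives and penalty approximations\\ of parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
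We determine the strong-weak Bouligand subdifferential of the solution map of the parabolic obstacle problem, and we show that it is exactly the set of limits of derivatives of penalised problems. The result holds at every source term, in every dimension, on every bounded open set, for measurable coefficients and for merely square integrable obstacles. The subdifferential is homeomorphic to a convex set and is the same for all dense spaces of perturbations. The proof rests on a uniqueness theorem for relaxed parabolic equations and on a convexity theorem of Lyapunov type. For the parabolic problem with two regular, separated obstacles, we also determine the subdifferential and prove that it is a Newton derivative. An optimality condition for control constrained problems follows.
\end{abstract}

\section{Introduction}
Let $Pu=\partial_tu-\Div(a\nabla u)$ on a cylinder $Q=(0,T)\times\Omega$, and put
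\[
\V:=L^2(0,T;H^1_0(\Omega)),\qquad W:=\{v\in\V:\partial_tv\in\V^*\}.
\]
Let $W_0$ and $W_T$ consist of those $v\in W$ with $v(0)=0$ and $v(T)=0$ respectively. The parabolic obstacle problem
\begin{equation}\label{eq:VI}
u\in W_0,\ u\le\psi:\quad \dual{Pu-f}{u-v}\le0\qquad\forall v\in\V,\ v\le\psi
\end{equation}
has a nonsmooth solution map $S\colon f\mapsto u$. In optimal control it is therefore often replaced by the solution map $S_\rho$ of a penalised equation
\begin{equation}\label{eq:pen}
u_\rho\in W_0:\quad Pu_\rho+\lambda_\rho(u_\rho-\psi)=f.
\end{equation}
The derivatives of $S_\rho$ are of the form
\[
L_\mu:=(P+\mu)^{-1}\colon\V^*\to W_0,\qquad 0\le\mu\in L^\infty(Q).
\]
We ask what the generalised derivatives of $S$ are, and whether the derivatives of $S_\rho$ approximate them.

In the elliptic case both questions have answers. For the Laplacian, $n\ge2$, and a continuous obstacle and solution, Rauls and Wachsmuth \cite{RW} described the strong-weak Bouligand subdifferential by capacitary measures. Alphonse and Wachsmuth \cite{AW} then proved that limits of penalised derivatives belong to it. For two elliptic obstacles, particular generalised derivatives were found in \cite{RU}. Newton differentiability of elliptic problems is treated in \cite{CW1,CW2}.

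Much less is known for \eqref{eq:VI}, because difference quotients of $S$ are not bounded in $W$ and their limits may jump in time. Directional differentiability was proved by Christof \cite{Chr} for one obstacle, and only recently by Blomeyer and Christof \cite{BC} for two obstacles. We know of no earlier description of the Bouligand subdifferential of either problem, and of no Newton differentiability result for the second one.

\begin{ass}[Standing assumption]\label{ass:main}
The set $\Omega\subset\R^n$, $n\ge1$, is bounded and open. The matrix $a\in L^\infty(Q;\R^{n\times n})$ satisfies $a\zeta\cdot\zeta\ge\alpha|\zeta|^2$ for some $\alpha>0$. The obstacle $\psi\in L^2(Q)$ satisfies $\psi\ge v_0$ a.e.\ for some $v_0\in W_0$.
\end{ass}

For such obstacles \eqref{eq:VI} need not be solvable in $W_0$. Following Mignot and Puel \cite{MP}, we let $S(f)\in\V$ be the largest subsolution. It is the solution of \eqref{eq:VI} whenever the latter exists, see Lemma~\ref{lem:S}. We write $L_j\WOT L$ if $L_jh\weaklyto Lh$ in $\V$ for all $h$.

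\begin{defn}\label{def:B}
Let $X$ be a separable Banach space, continuously and densely embedded in $\V^*$. For a Lipschitz map $\Sigma\colon\V^*\to\V$ and $f\in\V^*$, the set $\partial_B^X\Sigma(f)$ consists of all $L$ for which there are $x_j\to0$ in $X$ such that $\Sigma$ is G\^ateaux differentiable at $f+x_j$ and $\Sigma'(f+x_j)\WOT L$.
\end{defn}

The choice $X=\V^*$ gives the strong-weak subdifferential $\partial_B^{sw}$ of \cite{RW,AW}. In optimal control one would take $X=L^2(Q)$.

Write $\int$ for the integral over $Q$ and $P^*q=-\partial_tq-\Div(a^\top\nabla q)$. The role of the capacitary measures will be taken by the convex set
\[
\K:=\Big\{q\in\V:\ q\ge0,\ \ \dual{P\zeta}{q}\le\int\zeta\ \text{ for all }0\le\zeta\in W_0\Big\}.
\]
For $q\in\K$, the distribution $\nu_q:=1-P^*q$ is a nonnegative measure on $Q$. In Theorem~\ref{thm:param} we attach to each $q\in\K$ an operator $L[q]\in\mathcal L(\V^*,\V)$. For bounded $h$, the function $z=L[q]h$ is the unique solution, in an explicit class, of
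\begin{equation}\label{eq:relaxed}
qz\in W_0,\qquad \partial_t(qz)-\Div\big(q\,a\nabla z-z\,a^\top\nabla q\big)+z=qh .
\end{equation}
Formally this is $Pz+\mu z=h$ with $\mu=\nu_q/q$, multiplied by $q$. Finally, the functional $F(f):=\int S(f)$ is concave, and we denote its superdifferential by $\partial F(f)\subset\V$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} hold, let $X$ be as in Definition~\ref{def:B} and let $f\in\V^*$.
\begin{enumerate}[label=(\roman*)]
\item We have $\partial F(f)\subset\K$, and $q\mapsto L[q]$ is a homeomorphism from $\partial F(f)$ with the weak topology onto $\partial_B^XS(f)$. Moreover, $L\in\partial_B^XS(f)$ if and only if there are $0\le\mu_j\in L^\infty(Q)$ with
\[
L_{\mu_j}\WOT L\qquad\text{and}\qquad L_{\mu_j}(f+\mu_j\psi)\to S(f)\ \text{ in }L^1(Q).
\]
In particular, $\partial_B^XS(f)=\partial_B^{sw}S(f)$ for every $X$.
\item If $u=S(f)\in W_0$ and $\psi-u$ is bounded and continuous on $Q$, then
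\[
\partial_B^{sw}S(f)=\big\{L[q]:\ q\in\K,\ \ \nu_q(\{u<\psi\})=0,\ \ \dual{f-Pu}{q}=0\big\}.
\]
\end{enumerate}
\end{theorem}

The conditions in (ii) say that $\mu$ vanishes on the inactive set and is infinite on the strictly active set. The penalty terms in the next result include all those of \cite{AW}, smooth or not.

\begin{theorem}\label{thm:pen}
In the setting of Theorem~\ref{thm:main}, let $\lambda_\rho$ satisfy Assumption~\ref{ass:pen}.
\begin{enumerate}[label=(\roman*)]
\item Let $f_\rho\to f$ in $\V^*$ and let $S_\rho$ be G\^ateaux differentiable at $f_\rho$. Then every sequence $\rho_j\to0$ has a subsequence along which $S_\rho'(f_\rho)\WOT L$ for some $L\in\partial_B^{sw}S(f)$.
\item For every $L\in\partial_B^{sw}S(f)$ there are $x_\rho\to0$ in $X$ such that $S_\rho$ is G\^ateaux differentiable at $f+x_\rho$ and $S_\rho'(f+x_\rho)\WOT L$ as $\rho\to0$.
\end{enumerate}
In both cases the convergence also holds in the norm of $\mathcal L(L^2(Q),L^2(Q))$.
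\end{theorem}

\begin{eg}
Let $\psi=0$ and $f=0$. By Theorem~\ref{thm:main}, every limit of operators $L_\mu$ lies in $\partial_B^{sw}S(0)$. Take $\theta\in(0,1)$ and $\mu_j=j\log(1/\theta)\chi_{(t_0,t_0+1/j)}(t)$. Then $L_{\mu_j}h=M_jP^{-1}(h/M_j)$ with $M_j(t)=\exp(-\int_0^t\mu_j)$. The limit $z$ solves $Pz=h$ for $t\ne t_0$, and $z(t_0+)=\theta z(t_0-)$. So a generalised derivative can discard a fixed fraction of the state in an instant.
\end{eg}

With two obstacles the solution map is neither convex nor concave. Theorem~\ref{thm:two} nevertheless determines its Bouligand subdifferential at every $f\in L^2(Q)$, and shows that this subdifferential is a Newton derivative from $L^2(Q)$ to $L^2(Q)$. There the obstacles must be regular and separated, but the solution need not be continuous. Theorem~\ref{thm:oc} is an application to optimal control.

\begin{remark}[Origin of the methods]
Parametrising relaxed problems by a convex set of subsolutions, and testing with multiples of these, is an idea of Dal Maso and Garroni \cite{DMG} from the elliptic theory. Pointwise concavity of $S$ was exploited in \cite{Chr,CW1}. Sets like $\K$ occur in optimal stopping as sets of occupation measures \cite{Ber,BDT}. Related results on extreme occupation measures and on the density of pure stopping times are in \cite{PZ,BeL}. The last step in the proof of Theorem~\ref{thm:lyap} is Lindenstrauss's argument \cite{Lin} for Lyapunov's theorem. Two obstacles are reduced to one in \cite{CW2,BC} by a fixed point equation. Our reduction in Section~\ref{sec:two} is different.
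\end{remark}

\section{Setup and properties of the penalised problem}

\subsection{Setup}
We write $\|\cdot\|_p$ for the norm of $L^p(Q)$ and set $\|v\|_\V:=\|\nabla v\|_2$. The letter $\mu$ always denotes a nonnegative function in $L^\infty(Q)$. We put
\[
G:=L_0,\qquad L_\mu^*=(P^*+\mu)^{-1}\colon\V^*\to W_T,\qquad q_\mu:=L_\mu^*1,
\]
and we let $\K_0$ be the set of all $q_\mu$. By the energy estimate, $L_\mu$ and $L_\mu^*$ are bounded from $\V^*$ to $\V\cap L^\infty(0,T;L^2(\Omega))$, uniformly in $\mu$. By the weak maximum principle they are positive operators which decrease as $\mu$ increases, and
\begin{equation}\label{eq:mp}
L_\mu1\le t,\qquad q_\mu\le T-t,\qquad L_\mu\mu\le1,\qquad L_\mu^*\mu\le1 .
\end{equation}
For $q=q_\mu$ we have $\nu_q=\mu q$, and hence
\begin{equation}\label{eq:nu}
\int\nu_q=\int L_\mu\mu\le|Q|,\qquad \int v\,\nu_q=\int v-\dual{Pv}{q}\quad\forall v\in W_0 .
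\end{equation}
Taking $\mu=\nu_q/q$ on $\{q>0\}$ and $\mu=0$ elsewhere shows that
\begin{equation}\label{eq:K0}
\K_0=\{q\in W_T:\ q\ge0,\ \ 0\le1-P^*q\le Cq\text{ for some constant }C\}.
\end{equation}
In particular, $\K_0$ is convex.

We need the following product rule, which is obtained by mollification in time. Let $y\in W+H^1(Q)$, let $v,w\in W\cap L^\infty(Q)$, and let $\beta\in C^2(\R)$ be bounded together with its first two derivatives. Then
\begin{equation}\label{eq:product}
\Big[\int_\Omega\beta(y)vw\,dx\Big]_{t=0}^{t=T}
=\dual{\partial_ty}{\beta'(y)vw}+\dual{\partial_tv}{\beta(y)w}+\dual{\partial_tw}{\beta(y)v}.
\end{equation}
If $y\in W$ and $\beta(0)=0$, one may also take $v=1$.

\subsection{The solution map}
A \emph{subsolution} for $f\in\V^*$ is a function $v\in\V$ with $v\le\psi$ and $\dual{P^*\zeta}{v}\le\dual f\zeta$ for all $0\le\zeta\in W_T$. The next lemma is essentially classical \cite{MP}.

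\begin{lem}\label{lem:S}
There is a largest subsolution $S(f)$. It satisfies
\begin{equation}\label{eq:inf}
S(f)\le L_\mu(f+\mu\psi)\qquad\text{for all }\mu,
\end{equation}
and $L_{\mu_j}(f+\mu_j\psi)\to S(f)$ in $L^2(Q)$ for suitable $\mu_j$. The map $S\colon\V^*\to\V$ is Lipschitz and pointwise concave. If \eqref{eq:VI} has a solution, then it equals $S(f)$.
\end{lem}
\begin{proof}
Testing with $\zeta=L_\mu^*g$ for $0\le g\in L^2(Q)$ shows that every subsolution lies below $L_\mu(f+\mu\psi)$. Let $u_j\in W_0$ solve $Pu_j+j(u_j-\psi)^+=f$. Then $u_j=L_{\mu_j}(f+\mu_j\psi)$ with $\mu_j=j\chi_{\{u_j>\psi\}}$. The $u_j$ decrease by comparison, and
\[
\alpha\|u_j-v_0\|_\V^2+j\|(u_j-\psi)^+\|_2^2\le\dual{f-Pv_0}{u_j-v_0}.
\]
So $u_j$ converges, weakly in $\V$ and strongly in $L^2(Q)$, to a subsolution, which must be the largest one. The maps $f\mapsto u_j$ have Lipschitz constant $1/\alpha$, and so does $S$. Concavity holds because a convex combination of subsolutions is a subsolution for the combined source. If $u$ solves \eqref{eq:VI}, then
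\[
\alpha\|u_j-u\|_\V^2\le\dual{f-Pu}{u_j-u}\to\dual{f-Pu}{S(f)-u}\le0.\qedhere
\]
\end{proof}

\subsection{Convergence results}
\begin{ass}\label{ass:pen}
For $\rho>0$, the map $\lambda_\rho\colon Q\times\R\to[0,\infty)$ is a Carath\'eodory function with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\lambda_\rho(t,x,\cdot)$ is convex and Lipschitz, with a constant independent of $(t,x)$.
\item $\lambda_\rho(\cdot,r)=0$ for $r\le-\varepsilon_\rho$, where $0\le\varepsilon_\rho\to0$ as $\rho\to0$.
\item For each $r>0$, $\lambda_\rho(\cdot,r)\to\infty$ in measure as $\rho\to0$.
\end{enumerate}
\end{ass}
We suppress the argument $(t,x)$. The function $\lambda_\rho$ is nondecreasing, so \eqref{eq:pen} is uniquely solvable. Taking for $\mu$ a difference quotient of $\lambda_\rho$ gives
\begin{equation}\label{eq:secant}
S_\rho(g)-S_\rho(f)=L_\mu(g-f)\qquad\text{for some }\mu=\mu(\rho,f,g).
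\end{equation}
Thus the maps $S_\rho\colon\V^*\to\V$ are Lipschitz uniformly in $\rho$. They are G\^ateaux differentiable everywhere if $\lambda_\rho$ is $C^1$ in $r$.

Let $M_\rho(f)$ be the set of measurable selections of the convex subdifferential $\partial\lambda_\rho(S_\rho(f)-\psi)$. Convexity and the maximum principle give
\begin{equation}\label{eq:super}
S_\rho(g)\le S_\rho(f)+L_\mu(g-f)\qquad\forall g\in\V^*,\ \mu\in M_\rho(f).
\end{equation}
Consequently $F_\rho:=\int S_\rho(\cdot)$ is concave. If $S_\rho$ is G\^ateaux differentiable at $f$, then $S_\rho'(f)=L_\mu$ for every $\mu\in M_\rho(f)$.

\begin{prop}\label{prop:conv}
If $f_\rho\to f$ in $\V^*$, then $S_\rho(f_\rho)\to S(f)$ in $L^2(Q)$.
\end{prop}
\begin{proof}
By \eqref{eq:secant} we may take $f_\rho=f$. Let $u_\rho=S_\rho(f)$. We can write $\lambda_\rho(u_\rho-\psi)=\mu(u_\rho-\psi+\varepsilon_\rho)$ with a bounded $\mu\ge0$. Therefore
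\[
Gf\ge u_\rho=L_\mu(f+\mu\psi)-\varepsilon_\rho L_\mu\mu\ge S(f)-\varepsilon_\rho .
\]
It follows that $\int\lambda_\rho(u_\rho-\psi)\,G^*1=\int(Gf-u_\rho)$ is bounded. Since $G$ is positive and injective, $G^*1>0$ a.e. By Assumption~\ref{ass:pen}(iii), $(u_\rho-\psi)^+\to0$ in measure, and then in $L^2(Q)$ by dominated convergence. With $\mu_j$ from Lemma~\ref{lem:S}, the maximum principle gives
\[
u_\rho\le L_{\mu_j}(f+\mu_j\psi)+L_{\mu_j}\big(\mu_j(u_\rho-\psi)^+\big).
\]
Let $\rho\to0$ and then $j\to\infty$.
\end{proof}

\section{Characterisation of the limits of linearised equations}
Let $\RR$ be the closure of the set of all $L_\mu$ in the weak operator topology of $\mathcal L(\V^*,\V)$. It is bounded, hence compact and metrisable. We equip $\K$ with the weak topology of $\V$.

\subsection{Compactness}
\begin{lem}\label{lem:compact}
Every $L\in\RR$ is a compact operator on $L^2(Q)$. If $L_j\WOT L$ in $\RR$, then $L_j\to L$ and $L_j^*\to L^*$ in the norm of $\mathcal L(L^2(Q),L^2(Q))$.
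\end{lem}
\begin{proof}
By \eqref{eq:mp}, $\|\mu L_\mu h\|_1\le\int|h|L_\mu^*\mu\le\|h\|_1$. So the functions $L_\mu h$ with $\|h\|_2\le1$ are bounded in $\V$, and their time derivatives are bounded in $L^1(0,T;H^{-m}(\Omega))$ for an integer $m>n/2$. By the Aubin--Lions--Simon lemma \cite[Corollary~4]{Sim}, they lie in one compact subset of $L^2(Q)$. The same then holds for all $Lh$ with $L\in\RR$ and $\|h\|_2\le 1$, and likewise for the adjoints.

Now let $L_j\WOT L$ and $h_j\weaklyto h$ in $L^2(Q)$. By compactness, $L_j^*g\to L^*g$ in $L^2(Q)$ for each $g\in L^2(Q)$. Hence $L_jh_j\weaklyto Lh$, and by compactness again this convergence is strong. Since also $Lh_j\to Lh$, the claim follows.
\end{proof}

\begin{lem}\label{lem:K}
The set $\K$ is compact. For each $q\in\K$ there are $q_j\in\K_0$ with $q_j\weaklyto q$ and $\int\nu_{q_j}\le\nu_q(Q)\le|Q|$.
\end{lem}
\begin{proof}
The set $\K$ is weakly closed and contains the bounded set $\K_0$, so it suffices to prove the second claim. Let $q\in\K$. Testing with $\zeta=Gg$, $g\ge0$, gives $q\le G^*1\le T-t$. Put $q_j:=(P^*+j)^{-1}(1+jq)$. For $0\le g\in L^2(Q)$ and $\zeta=(P+j)^{-1}g$ we have
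\[
\int g\,(q_j-q)=\int\zeta-\dual{P\zeta}q=:\ell(\zeta)\ge0 .
\]
Hence $1-P^*q_j=j(q_j-q)$ lies between $0$ and $jq_j$, and $q_j\in\K_0$ by \eqref{eq:K0}. By \eqref{eq:nu}, $\|q_j-q\|_1\le|Q|/j$. Thus $q_j\weaklyto q$ and $\nu_q(Q)\le|Q|$.

The choice $g=j$ gives $\int\nu_{q_j}=\ell(\zeta)$ for some $\zeta\in W_0$ with $0\le\zeta\le1$. It remains to show that $\ell(\zeta)\le\nu_q(Q)$ for such $\zeta$. This is clear if $\zeta\in C_c^\infty(Q)$. In general, cutting $\zeta$ off near $t=T$ changes $\ell(\zeta)$ arbitrarily little, because $q\le T-t$. After a shift and a mollification in time we then have $\zeta\in H^1_0(Q)$. Such a function is a limit in $H^1_0(Q)$, and hence in $W$, of functions in $C_c^\infty(Q)$ with values in $[0,1]$.
\end{proof}

\subsection{A uniqueness theorem}
We show that the single function $L^*1$ determines $L\in\RR$. The reason is that $qz$ has a time derivative in $\V^*$, although both $q$ and $z$ may jump.

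\begin{theorem}\label{thm:param}
The map $L\mapsto L^*1$ is a homeomorphism from $\RR$ onto $\K$. Denote its inverse by $q\mapsto L[q]$. For $h\in L^\infty(Q)$, the function $z=L[q]h$ is the only element of $\V\cap L^\infty(Q)$ which satisfies \eqref{eq:relaxed} and
\begin{equation}\label{eq:class}
z=0\ \text{ a.e.\ on }\{q=0\},\qquad \int_{\{q>0\}}|z|\frac{|\nabla q|^2}{q}<\infty .
\end{equation}
\end{theorem}
\begin{proof}
The map is continuous, and its image is $\K$ by Lemma~\ref{lem:K}. Let $L_{\mu_j}\WOT L$ and $h\in L^\infty(Q)$. Put
\[
q_j=q_{\mu_j},\qquad z_j=L_{\mu_j}h,\qquad w_j=L_{\mu_j}1 .
\]
These functions are uniformly bounded. They converge to $q=L^*1$, $z=Lh$ and $w=L1$, weakly in $\V$ and, by Lemma~\ref{lem:compact}, strongly in $L^2(Q)$.

\emph{Step 1: $z$ solves \eqref{eq:relaxed}.} For $\varphi\in C_c^\infty(Q)$, test the equation of $z_j$ with $\varphi q_j$ and that of $q_j$ with $\varphi z_j$, and subtract. The terms containing $\mu_j$ cancel, and we obtain \eqref{eq:relaxed} for $(q_j,z_j)$. In particular, $q_jz_j$ is bounded in $W_0$. Every term passes to the limit.

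\emph{Step 2: $z$ satisfies \eqref{eq:class}.} For $\delta\in(0,1)$ and $r\in[0,T]$, let $\beta(r)=\int_0^r\log(\sigma+\delta)\,d\sigma$. Test the equation of $q_j$ with $w_j\beta'(q_j)$ and that of $w_j$ with $\beta(q_j)$, and subtract. The time derivatives cancel by \eqref{eq:product}, since $w_j\beta(q_j)$ vanishes at $t=0$ and $t=T$. What remains is
\[
\int w_j\frac{a\nabla q_j\cdot\nabla q_j}{q_j+\delta}+\int\mu_jw_j\big(q_j\beta'(q_j)-\beta(q_j)\big)
=\int w_j\log(q_j+\delta)-\int\beta(q_j).
\]
The second integral is nonnegative because $\beta$ is convex and $\beta(0)=0$. Therefore
\[
\alpha\int w_j\frac{|\nabla q_j|^2}{q_j+\delta}+\int w_j\log\frac{T+1}{q_j+\delta}\le C,
\]
where $C$ is independent of $j$ and $\delta$. Both integrands are nonnegative. We let $j\to\infty$ by weak lower semicontinuity, and then $\delta\to0$ by monotone convergence. This gives \eqref{eq:class} for $w$. It follows for $z$, since $|z|\le\|h\|_\infty w$.

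\emph{Step 3: uniqueness.} Let $z\in\V\cap L^\infty(Q)$ satisfy \eqref{eq:class} and \eqref{eq:relaxed} with $h=0$. Let $\sigma_\varepsilon(r)=\max(-1,\min(r/\varepsilon,1))$ and test with $\sigma_\varepsilon(qz)$. The time derivative gives a nonnegative term, because $qz\in W_0$. Moreover,
\[
\big(q\,a\nabla z-z\,a^\top\nabla q\big)\cdot\nabla(qz)=q^2a\nabla z\cdot\nabla z-z^2a\nabla q\cdot\nabla q .
\]
Since $\nabla(qz)=0$ a.e.\ on $\{qz=0\}$, we obtain
\[
\int z\,\sigma_\varepsilon(qz)\le\frac C\varepsilon\int_{\{0<|qz|<\varepsilon\}}z^2|\nabla q|^2
\le C\int_{\{0<|qz|<\varepsilon\}}|z|\frac{|\nabla q|^2}q .
\]
By \eqref{eq:class} the right-hand side tends to zero with $\varepsilon$. Thus $z=0$ a.e.\ on $\{q>0\}$, and hence a.e.\ in $Q$.

As $L^\infty(Q)$ is dense in $\V^*$, the map $L\mapsto L^*1$ is injective. It is a homeomorphism because $\RR$ is compact.
\end{proof}

Note that $L[q_\mu]=L_\mu$. By Lemma~\ref{lem:compact}, $\K$ is also compact in $L^2(Q)$.

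\section{Generalised derivatives as limits}

\subsection{Complementarity conditions}
For $f\in\V^*$ and $q=q_\mu\in\K_0$, define the \emph{gap}
\begin{equation}\label{eq:gap}
c_f(q):=\int\big(L_\mu(f+\mu\psi)-S(f)\big)=\dual fq+\int\psi\,\nu_q-F(f).
\end{equation}
It is an affine function of $q\in\K_0$. By Lemma~\ref{lem:S} it is nonnegative and has infimum zero. If $u=S(f)\in W_0$, then $f-Pu\ge0$, and \eqref{eq:nu} gives
\begin{equation}\label{eq:gap2}
c_f(q)=\dual{f-Pu}q+\int(\psi-u)\,\nu_q .
\end{equation}
The set
\[
\C(f):=\{q\in\K:\text{ there are }q_j\in\K_0\text{ with }q_j\weaklyto q\text{ and }c_f(q_j)\to0\}
\]
is nonempty, convex and compact.

\begin{prop}\label{prop:C}
We have $\C(f)=\partial F(f)$. Under the hypotheses of Theorem~\ref{thm:main}(ii), this set consists of all $q\in\K$ with $\nu_q(\{u<\psi\})=0$ and $\dual{f-Pu}q=0$.
\end{prop}
\begin{proof}
By \eqref{eq:gap}, for all $h\in\V^*$ and $q\in\K_0$,
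\begin{equation}\label{eq:shift}
F(f+h)-F(f)=\dual hq+c_f(q)-c_{f+h}(q).
\end{equation}
Since $c_{f+h}\ge0$, this gives $\C(f)\subset\partial F(f)$.

Conversely, let $p\in\partial F(f)$ and $h\in\V^*$. For $\tau>0$ choose $q_\tau\in\K_0$ with $c_{f+\tau h}(q_\tau)\le\tau^2$. By \eqref{eq:shift}, $c_f(q_\tau)\to0$ as $\tau\to0$, and $\dual hp\ge\dual h{q_\tau}-\tau$. A cluster point $q$ of $q_\tau$ therefore lies in $\C(f)$ and satisfies $\dual hq\le\dual hp$. As $h$ is arbitrary, $p\in\C(f)$ by the separation theorem.

For the second claim put $d=\psi-u\ge0$. If $q_j\weaklyto q$ with $q_j\in\K_0$, then $\nu_{q_j}\to\nu_q$ vaguely in $Q$. Hence
\[
\int\varphi\,d\nu_q\le\liminf_j\int\varphi\,\nu_{q_j}\qquad\text{for all }0\le\varphi\in C(Q).
\]
With $\varphi=d$ and \eqref{eq:gap2}, this shows that both conditions hold on $\C(f)$. Conversely, let $q$ satisfy them and take $q_j$ from Lemma~\ref{lem:K}. The choice $\varphi=\|d\|_\infty-d$, together with $\int\nu_{q_j}\le\nu_q(Q)$, gives $\int d\cdot\nu_{q_j}\to0$. So $c_f(q_j)\to0$.
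\end{proof}

\subsection{A convexity theorem of Lyapunov type}
Limits of gradients of a concave function reach the extreme points of its superdifferential, but in general they miss other points. The next theorem shows that nothing is missed here.

\begin{theorem}\label{thm:lyap}
For every $q\in\C(f)$ and $h_1,\dots,h_k\in\V^*$ there is an extreme point $\hat q$ of $\C(f)$ with $\dual{h_i}{\hat q}=\dual{h_i}q$ for all $i$. In particular, the extreme points are dense in $\C(f)$.
\end{theorem}
\begin{proof}
For $q\in\C(f)$ consider the linear space
\[
N(q):=\{e\in\V:\ q\pm\varepsilon e\in\C(f)\text{ for some }\varepsilon>0\}.
\]
In Steps 1--3 we show that $\dim N(q)=\infty$ unless $q$ is extreme. So let $q=\frac12(q^0+q^1)$ with distinct $q^0,q^1\in\C(f)$, labelled such that $(q^1-q^0)^+\ne0$.

\emph{Step 1: a family of directions.} For $i=0,1$ choose $\mu^i_j$ such that $q^i_j:=q_{\mu^i_j}\weaklyto q^i$ and $c_f(q_j^i)\to0$. Put
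\[
p_j:=q_{\mu^0_j+\mu^1_j}\le\min(q^0_j,q^1_j),\qquad
v_j(\varphi):=L^*_{\mu^1_j}(\varphi\mu^0_jp_j)\quad\text{for }\varphi\in C(\bar Q).
\]
Then $v_j(1)=q_j^1-p_j$. Let $0\le\varphi\le1$, drop the index $j$ and write $v=v_j(\varphi)$. We have $0\le v\le q^1-p$ and
\begin{align*}
1-P^*(q^0+v)&=\mu^0(q^0-\varphi p)+\mu^1v\ \in\ \big[0,(\mu^0+\mu^1)(q^0+v)\big],\\
1-P^*(q^1-v)&=\mu^1(q^1-v)+\varphi\mu^0p\ \in\ \big[0,(\mu^0+\mu^1)(q^1-v)\big].
\end{align*}
By \eqref{eq:K0}, both $q_j^0+v_j(\varphi)$ and $q_j^1-v_j(\varphi)$ lie in $\K_0$. Their gaps are nonnegative and add up to $c_f(q^0_j)+c_f(q^1_j)$, so both gaps tend to zero.

Since $\K_0$ is bounded, the linear maps $v_j\colon C(\bar Q)\to\V$ are uniformly bounded. Along a subsequence, $v_j(\varphi)\weaklyto v(\varphi)$ for all $\varphi$, where $v$ is linear and positive. For $0\le\varphi\le1$, the points $q^0+v(\varphi)$ and $q^1-v(\varphi)$ belong to $\C(f)$ and have midpoint $q$. So $\frac12(q^1-q^0)-v(\varphi)\in N(q)$. Comparing with $\varphi=0$, we find that the range of $v$ lies in $N(q)$. Also $v(1)\ge(q^1-q^0)^+$, so $v(1)\ne0$.

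\emph{Step 2: locality and absence of atoms.} Let $b:=G1$. If $0\le\chi\in C^\infty(\R^{1+n})$ and $0\le\varphi\in C(\bar Q)$ satisfy $\chi\varphi=0$, then
\begin{equation}\label{eq:local}
\dual{P(\chi b)}{v(\varphi)}=\lim_j\int\chi b\,\big(\varphi\mu^0_jp_j-\mu^1_jv_j(\varphi)\big)\le0 .
\end{equation}
Let $m\ne0$ be the Radon measure on $\bar Q$ which represents $\varphi\mapsto\int v(\varphi)$. Fix $z_0\in\bar Q$. Choose a smooth $\chi_r$ with values in $[0,1]$ which equals $1$ near $z_0$, is supported in a cylinder of radius $r$ and height $r^2$, and satisfies $|\nabla\chi_r|^2+|\partial_t\chi_r|\le Cr^{-2}$. Choose a continuous $\varphi_r$ with $0\le\varphi_r\le1=\varphi_r(z_0)$ and $(1-\chi_r)\varphi_r=0$. Using $Pb=1$ and \eqref{eq:local} for $1-\chi_r$, we get
\[
m(\{z_0\})\le\dual{Pb}{v(\varphi_r)}\le\dual{P(\chi_rb)}{v(\varphi_r)} .
\]
Now
\[
P(\chi_rb)=\chi_r+b\,\partial_t\chi_r-a\nabla b\cdot\nabla\chi_r-\Div(b\,a\nabla\chi_r),
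\]
and $b$ and $v(\varphi_r)$ are bounded in $\V\cap L^\infty(Q)$. Hence
\[
m(\{z_0\})\le C\big(\|\chi_r\|_1+\|\partial_t\chi_r\|_1+\|\nabla\chi_r\|_2\big)\le Cr^{n/2}\to0 .
\]
So $m$ has no atoms, and its support is infinite.

\emph{Step 3: linear independence.} For any $l$ we can now choose $\varphi_1,\dots,\varphi_l\ge0$ with disjoint supports and $v(\varphi_i)\ne0$. Suppose that $\sum_i\gamma_iv(\varphi_i)=0$. With $\varphi^\pm=\sum_i\gamma_i^\pm\varphi_i$ we have $e:=v(\varphi^+)=v(\varphi^-)\ge0$. Take a smooth $\chi$ with values in $[0,1]$ which is $0$ on the support of $\varphi^+$ and $1$ on that of $\varphi^-$. By \eqref{eq:local},
\[
\int e=\dual{P(\chi b)}{v(\varphi^+)}+\dual{P((1-\chi)b)}{v(\varphi^-)}\le0 .
\]
Thus $e=0$, and the positivity of $v$ forces all $\gamma_i$ to vanish. Hence $\dim N(q)=\infty$.

\emph{Step 4.} Let $q\in\C(f)$ and $h_1,\dots,h_k$ be arbitrary. By the Krein--Milman theorem, the set
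\[
\{p\in\C(f):\dual{h_i}{p}=\dual{h_i}q\text{ for all }i\}
\]
has an extreme point $\hat q$. If $\hat q$ were not extreme in $\C(f)$, then $N(\hat q)$ would contain some $e\ne0$ annihilated by all $h_i$. The points $\hat q\pm\varepsilon e$ would then lie in the above set, which is impossible.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $B\subset\C(f)$ be closed, and suppose that $\inf_B\dual h\cdot=\min_{\C(f)}\dual h\cdot$ for all $h$ in a dense subset of $\V^*$. Then $B=\C(f)$.
\end{lem}
\begin{proof}
By the separation theorem, $\C(f)$ is the closed convex hull of $B$. By Milman's converse of the Krein--Milman theorem, $B$ contains all extreme points of $\C(f)$. These are dense by Theorem~\ref{thm:lyap}.
\end{proof}

\subsection{Characterisation of the subdifferential}
A Lipschitz map from a separable Banach space to a Hilbert space is G\^ateaux differentiable on a dense set \cite[Theorem~6.42]{BL}. We apply this to $X\ni x\mapsto\Sigma(f+x)$. Since $X$ is dense in $\V^*$ and $\Sigma$ is Lipschitz on $\V^*$, differentiability along $X$ implies G\^ateaux differentiability on $\V^*$.

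\begin{lem}\label{lem:B}
Let $\Sigma\colon\V^*\to\V$ be Lipschitz and let $H:=\int\Sigma(\cdot)$ be concave. Then $B:=\{L^*1:L\in\partial_B^X\Sigma(f)\}$ is a weakly compact subset of $\partial H(f)$, and $\min_B\dual h\cdot=\min_{\partial H(f)}\dual h\cdot$ for all $h\in X$.
\end{lem}
\begin{proof}
The set $\partial_B^X\Sigma(f)$ is compact by a diagonal argument, and hence so is $B$. At a G\^ateaux point $g$ we have $\Sigma'(g)^*1\in\partial H(g)$, and passing to the limit gives $B\subset\partial H(f)$.

Given $h\in X$, choose G\^ateaux points $f+\tau_jh_j$ with $\tau_j\downarrow0$ and $h_j\to h$ in $X$, such that $L_j:=\Sigma'(f+\tau_jh_j)\WOT L$. The monotonicity of $\partial H$ gives $\dual{h_j}{L_j^*1-q}\le0$ for every $q\in\partial H(f)$. Therefore $\dual h{L^*1}\le\dual hq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in\V^*$ and $q\in\C(g)$, and choose $\mu_j$ with $q_{\mu_j}\weaklyto q$ and $c_g(q_{\mu_j})\to0$. By \eqref{eq:inf},
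\[
S(g+h)\le L_{\mu_j}(g+\mu_j\psi)+L_{\mu_j}h .
\]
In the limit, $S(g+h)\le S(g)+L[q]h$ for all $h\in\V^*$. If $S$ is G\^ateaux differentiable at $g$, this forces $S'(g)=L[q]$. Hence $\partial_B^XS(f)\subset\RR$.

By Proposition~\ref{prop:C} and Lemmas~\ref{lem:criterion} and~\ref{lem:B}, the map $L\mapsto L^*1$ takes $\partial_B^XS(f)$ onto $\C(f)=\partial F(f)$. Theorem~\ref{thm:param} now gives
\[
\partial_B^XS(f)=\{L[q]:q\in\C(f)\}.
\]
This proves (i), because $c_f(q_\mu)=\|L_\mu(f+\mu\psi)-S(f)\|_1$. Part (ii) follows from Proposition~\ref{prop:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pen}]
(i) We have $S_\rho'(f_\rho)=L_{\mu_\rho}$ with $\mu_\rho\in M_\rho(f_\rho)$. So a subsequence converges to some $L\in\RR$. Integrating \eqref{eq:super} and using Proposition~\ref{prop:conv}, we find $L^*1\in\partial F(f)$. By Theorem~\ref{thm:main}, $L=L[L^*1]\in\partial_B^{sw}S(f)$.

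(ii) We first claim that, for fixed $\rho$ and $g$,
\begin{equation}\label{eq:Brho}
B_\rho(g):=\{L^*1:L\in\partial_B^XS_\rho(g)\}=\partial F_\rho(g).
\end{equation}
Write $M_\rho(g)=\{\mu:\mu_-\le\mu\le\mu_+\}$. The set
\[
D:=\{q_\mu:\mu\in M_\rho(g)\}=\{q\in W_T:\ q\ge0,\ \mu_-q\le1-P^*q\le\mu_+q\}
\]
is convex. By Lemma~\ref{lem:compact}, weak-star convergence of $\mu_j$ to $\mu$ implies $q_{\mu_j}\weaklyto q_\mu$. So $D$ is compact.

If $g_j\to g$, then weak-star cluster points of $\mu_j\in M_\rho(g_j)$ lie in $M_\rho(g)$, by the upper semicontinuity of $\partial\lambda_\rho$. Together with \eqref{eq:super}, this gives $B_\rho(g)\subset D\subset\partial F_\rho(g)$. By Lemma~\ref{lem:B} and Milman's theorem, $D=\partial F_\rho(g)$ and $B_\rho(g)$ contains the extreme points of $D$.

Suppose that $\mu\in\{\mu_-,\mu_+\}$ a.e.\ and $q_\mu=\frac12(q'+q'')$ with $q',q''\in D$. The inequalities defining $D$ force $1-P^*q'=\mu q'$, that is, $q'=q_\mu$. So $q_\mu$ is extreme. Such $\mu$ are weak-star dense in $M_\rho(g)$, and \eqref{eq:Brho} follows.

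Now let $L=L[q]$ with $q\in\partial F(f)$. Let $\{e_i\}$ be dense in $X$, and give $E_k:=\operatorname{span}\{e_1,\dots,e_k\}$ a Euclidean norm $|\cdot|$. Let $y_\rho$ maximise
\[
y\mapsto F_\rho(f+y)-\dual yq-|y|^2
\]
over the closed unit ball of $E_k$. These functions converge uniformly as $\rho\to0$, and the limit has the unique maximiser $0$. So $y_\rho\to0$. For small $\rho$, the optimality condition and the Hahn--Banach theorem provide $p_\rho\in\partial F_\rho(f+y_\rho)\subset\K$ with
\[
|\dual y{p_\rho-q}|\le2|y_\rho||y|\qquad\forall y\in E_k .
\]
If we let $k=k(\rho)\to\infty$ slowly enough, then $y_\rho\to0$ in $X$ and $p_\rho\weaklyto q$. By \eqref{eq:Brho} there are G\^ateaux points $f+x_\rho$ of $S_\rho$ with $x_\rho\to0$ in $X$ and $S_\rho'(f+x_\rho)^*1\weaklyto q$. Theorem~\ref{thm:param} gives $S_\rho'(f+x_\rho)\WOT L$.

The statement on norm convergence is Lemma~\ref{lem:compact}.
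\end{proof}

\section{The problem with two obstacles}\label{sec:two}

\subsection{Setup and result}
We keep the assumptions on $\Omega$ and $a$.

\begin{ass}\label{ass:two}
The obstacles $\psi_1,\psi_2\in H^1(Q)$ satisfy $P\psi_i\in L^2(Q)$ and $\psi_2-\psi_1\ge\kappa$ for a constant $\kappa>0$. Moreover, $\psi_1^+,\psi_2^-\in\V$ and $\psi_1(0)\le0\le\psi_2(0)$.
\end{ass}

For $f\in L^2(Q)$ there is a unique pair $(u,\xi)\in W_0\times L^2(Q)$ with $Pu+\xi=f$ and
\begin{equation}\label{eq:compl}
\psi_1\le u\le\psi_2,\qquad \xi^+(\psi_2-u)=\xi^-(u-\psi_1)=0 .
\end{equation}
This is standard, cf.\ \cite[Section~4]{BC}. One passes to the limit in
\begin{equation}\label{eq:pen2}
Pu_\rho+\xi_\rho=f,\qquad \xi_\rho=\tfrac1\rho\big((u_\rho-\psi_2)^+-(\psi_1-u_\rho)^+\big),
\end{equation}
where $\xi_\rho$ is bounded in $L^2(Q)$ because
\begin{equation}\label{eq:Tmon}
\dual{Py}{y^+}\ge0\qquad\text{if }y\in W+H^1(Q),\ y^+\in\V,\ y(0)\le0 .
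\end{equation}
The map $\tilde S\colon L^2(Q)\to\V\cap L^\infty(0,T;L^2(\Omega))$, $f\mapsto u$, is Lipschitz by the energy estimate.

In this section $X$ is a separable Banach space which is continuously and densely embedded in $L^2(Q)$. We define $\partial_B^X\tilde S(f)\subset\mathcal L(L^2(Q),\V)$ as in Definition~\ref{def:B}, and we identify $L[q]$ with its restriction to $L^2(Q)$. Put
\[
d(u):=\min(u-\psi_1,\psi_2-u),\qquad \tilde c_f(q):=\int|\xi|\,q+\int d(u)\,\nu_q\quad(q\in\K_0).
\]
Let $\tilde\C(f)$ be the set of weak limits of sequences $q_j\in\K_0$ with $\tilde c_f(q_j)\to0$.

The problem \eqref{eq:VI} with obstacle $d(u)$ and source $|\xi|$ has the solution $0$. By \eqref{eq:gap2} its gap is $\tilde c_f$. Hence $\inf\tilde c_f=0$, the set $\tilde\C(f)$ is nonempty, convex and compact, and Lemma~\ref{lem:criterion} applies to it.

\begin{theorem}\label{thm:two}
Let Assumption~\ref{ass:two} hold and let $f\in L^2(Q)$.
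\begin{enumerate}[label=(\roman*)]
\item For every $X$ we have $\partial_B^X\tilde S(f)=\{L[q]:q\in\tilde\C(f)\}$.
\item This subdifferential is a Newton derivative, that is,
\[
\sup_{L\in\partial_B^X\tilde S(f+h)}\|\tilde S(f+h)-\tilde S(f)-Lh\|_2=o(\|h\|_2)\qquad\text{as }\|h\|_2\to0 .
\]
\item Let $f_\rho\to f$ in $L^2(Q)$, let $(u_\rho,\xi_\rho)$ solve \eqref{eq:pen2} with source $f_\rho$, and put $\mu_\rho=\rho^{-1}\chi_{\{\xi_\rho\ne0\}}$. Then all cluster points of $L_{\mu_\rho}$ as $\rho\to0$ lie in $\partial_B^X\tilde S(f)$.
\end{enumerate}
\end{theorem}

We do not claim a converse of (iii). For the rest of the section we fix $f$, its pair $(u,\xi)$, and $d:=d(u)$.

\subsection{Estimates in $L^1$}
Since $G^*1\le T$, the operator $G$ extends to $L^1(Q)$ with norm at most $T$. For $g\in L^1(Q)$ and $q\in\K_0$, \eqref{eq:nu} becomes
\begin{equation}\label{eq:nu1}
\int\nu_q\,Gg=\int Gg-\int gq,\qquad\text{whence}\qquad\int\nu_q\,G|g|\le T\|g\|_1 .
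\end{equation}
The following is a version of a lemma of Brezis and Strauss \cite{BS}.

\begin{lem}\label{lem:L1}
Let $g,\eta\in L^1(Q)$ and $v=G(g-\eta)$. If $\eta v\ge0$ a.e., then $|v|\le G|g|$ and $\|\eta\|_1\le\|g\|_1$.
\end{lem}
\begin{proof}
The operators $R_j=j(P+j)^{-1}$ are positive contractions on $L^1(Q)$. They converge strongly to the identity, as one checks on $C_c^\infty(Q)$. They also satisfy $j(I-R_j)G=jG(I-R_j)=R_j$. Choose a measurable $\sigma$ with $|\sigma|\le1$, $\sigma v=|v|$ and $\sigma\eta=|\eta|$. Then
\[
j(I-R_j)|v|\le\sigma j(I-R_j)v=\sigma R_j(g-\eta)\to\sigma g-|\eta|\qquad\text{in }L^1(Q).
\]
Applying $G$ gives the first claim. The left-hand side has a nonnegative integral, which gives the second.
\end{proof}

For $g\in L^1(Q)$, call $(u',\xi')$ a \emph{pair for $f+g$} if $\xi'\in L^1(Q)$, the conditions \eqref{eq:compl} hold for $(u',\xi')$, and $u'-u=G(g-\xi'+\xi)$. By Lemma~\ref{lem:L1}, pairs for $f+g'$ and $f+g''$ satisfy
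\begin{equation}\label{eq:L1a}
|u'-u''|\le G|g'-g''|,\qquad\|\xi'-\xi''\|_1\le\|g'-g''\|_1 .
\end{equation}
So pairs are unique, and we may define $\tilde c_{f+g}$ as before whenever one exists. By \eqref{eq:nu1} and \eqref{eq:L1a},
\begin{equation}\label{eq:L1b}
|\tilde c_{f+g'}(q)-\tilde c_{f+g''}(q)|\le2T\|g'-g''\|_1\qquad\forall q\in\K_0 .
\end{equation}

Next let $T\|g\|_\infty\le\kappa/8$, and let $(u',\xi')$ be the pair for $f+g$. Then $|u'-u|\le\kappa/8$. This implies $|u'-u|\le d+d(u')$, whether or not $u$ and $u'$ have the same nearest obstacle. Since
\[
u'-u-L_\mu g=L_\mu\big(\xi-\xi'+\mu(u'-u)\big),
\]
we obtain
\begin{equation}\label{eq:rem}
\|\tilde S(f+g)-\tilde S(f)-L[q]g\|_1\le\tilde c_f(q)+\tilde c_{f+g}(q)\qquad\forall q\in\K_0 .
\end{equation}

\subsection{Reduction to one obstacle}
Fix a smooth $\beta\colon\R\to[-1,1]$ with $\beta=-1$ on $(-\infty,\kappa/3]$ and $\beta=1$ on $[2\kappa/3,\infty)$. Put
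\[
y:=u-\psi_1,\qquad s:=\beta(y).
\]
On $\{d<\kappa/3\}$ we have $s=-1$ where $\psi_1$ is the nearer obstacle, and $s=1$ where $\psi_2$ is. For $|v|,|w|\le\kappa/8$ it follows that
\begin{equation}\label{eq:fold}
\begin{aligned}
&d(u+v)=d-sv&&\text{on }\{d<\kappa/3\},\\
&0<\tfrac13d(u+v)\le d-w\le3d(u+v)&&\text{on }\{d\ge\kappa/3\}.
\end{aligned}
\end{equation}
Define the integrable functions
\[
Ps:=\beta'(y)Py-\beta''(y)\,a\nabla y\cdot\nabla y,\qquad
\Gamma v:=v\,Ps-(a+a^\top)\nabla s\cdot\nabla v
\]
for $v\in\V\cap L^\infty(Q)$. Applying \eqref{eq:product} with $w=G^*\varphi$ for $\varphi\in L^\infty(Q)$, and inserting the equations of $y$, $v$ and $w$, we find
\begin{equation}\label{eq:sv}
sv=G(s\,Pv+\Gamma v)\qquad\text{if }v\in W_0\cap L^\infty(Q)\text{ and }Pv\in L^2(Q).
\end{equation}
Finally, for $k\in L^1(Q)$ let
\[
\Phi(k):=\inf_{q\in\K_0}\Big(\tilde c_f(q)+\int kq\Big).
\]
This function is concave, $\Phi(0)=0$, and $|\Phi(k)-\Phi(k')|\le\sup_{q\in\K}|\int(k-k')q|$.

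\begin{lem}\label{lem:gaps}
\begin{enumerate}[label=(\roman*)]
\item For each $R>0$ we have $\tilde c_f(q)\le6\tilde c_{f+\tau h}(q)+o(\tau)$ as $\tau\downarrow0$, uniformly in $q\in\K_0$ and $\|h\|_\infty\le R$.
\item If $\tilde S\colon L^2(Q)\to\V$ is G\^ateaux differentiable at $f$, then $\tilde S'(f)=L[q]$ for all $q\in\tilde\C(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\|h\|_\infty\le R$ and $\tau RT\le\kappa/8$, and let $(u',\xi')$ be the pair for $f+\tau h$. Put
\[
z:=(u'-u)/\tau,\qquad k:=sh+\Gamma z .
\]
Then $|z|\le RT$ and $\|z\|_\V\le CR$. We have $s\xi=|\xi|$ and $s\xi'=|\xi'|$, so \eqref{eq:sv} gives $\tau sz=G(\tau k-|\xi'|+|\xi|)$. By \eqref{eq:nu1},
\[
\tilde c_f(q)+\tau\int kq-\tau\int sz=\int|\xi'|\,q+\int(d-\tau sz)\,\nu_q .
\]
With \eqref{eq:fold} we conclude that, for all $q\in\K_0$,
\begin{equation}\label{eq:sandwich}
\tfrac13\tilde c_{f+\tau h}(q)\le\tilde c_f(q)+\tau\int kq-\tau\int sz\le3\tilde c_{f+\tau h}(q).
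\end{equation}

(i) Taking the infimum over $q$ in \eqref{eq:sandwich} shows that $\tau\int sz=\Phi(\tau k)$. Therefore
\begin{align*}
\tilde c_f(q)&=2\Big(\tilde c_f(q)+\tau\int kq\Big)-\Big(\tilde c_f(q)+2\tau\int kq\Big)\\
&\le6\tilde c_{f+\tau h}(q)+2\Phi(\tau k)-\Phi(2\tau k).
\end{align*}
Consider any $\tau_j\downarrow0$ and $\|h_j\|_\infty\le R$, with associated $z_j$ and $k_j$. Since
\[
|k_j|\le R+RT|Ps|+C|\nabla s||\nabla z_j|,
\]
the $k_j$ are uniformly integrable. Along a subsequence, $k_j\weaklyto k_\infty$ in $L^1(Q)$. The set $\K$ is bounded in $L^\infty(Q)$ and compact in $L^2(Q)$, so Egorov's theorem gives $\sup_{q\in\K}|\int(k_j-k_\infty)q|\to0$. By concavity, $\Phi(\tau k_\infty)/\tau$ has a finite limit as $\tau\downarrow0$. Hence $2\Phi(\tau_jk_j)-\Phi(2\tau_jk_j)=o(\tau_j)$, which proves (i).

(ii) Fix $h\in L^\infty(Q)$, and let $z^\pm,k^\pm$ belong to the directions $\pm h$. As $\tau\downarrow0$, the sum $z^++z^-$ stays uniformly bounded and tends to $0$ in $\V$. So $k^++k^-=\Gamma(z^++z^-)\to0$ in $L^1(Q)$. Adding \eqref{eq:sandwich} for $h$ and $-h$ gives
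\[
\tilde c_{f+\tau h}(q)\le6\tilde c_f(q)+o(\tau),
\]
uniformly in $q\in\K_0$. By \eqref{eq:rem}, $\|\tilde S(f+\tau h)-\tilde S(f)-\tau L[q]h\|_1=o(\tau)$ for $q\in\tilde\C(f)$. Thus $\tilde S'(f)=L[q]$ on $L^\infty(Q)$, and by density on $L^2(Q)$.
\end{proof}

The next lemma goes the other way. It turns a perturbation of the one-obstacle problem into a perturbation of the two-obstacle problem.

\begin{lem}\label{lem:unfold}
Let $k\in L^\infty(Q)$. For small $\tau>0$ there are $h_\tau$, convergent in $L^1(Q)$ as $\tau\downarrow0$, such that a pair for $f+\tau h_\tau$ exists and
\[
\tilde c_f(q)+\tau\int kq-\Phi(\tau k)\le3\tilde c_{f+\tau h_\tau}(q)\qquad\forall q\in\K_0 .
\]
\end{lem}
\begin{proof}
Let $w_\tau$ be the largest subsolution for the obstacle $d$ and the source $g:=|\xi|+\tau k$. By Lemma~\ref{lem:S}, $\int w_\tau=\Phi(\tau k)$. The same lemma shows that $z_\tau:=w_\tau/\tau$ is bounded in $\V$, satisfies $|z_\tau|\le T\|k\|_\infty$, and is monotone in $\tau$. In particular, $z_\tau$ converges a.e.

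Let $d_1=u-\psi_1$ and $d_2=\psi_2-u$. Test the penalised equation $Pw+j(w-d)^+=g$ with $(w-d_i)^+$. By \eqref{eq:Tmon},
\[
j\|(w-d_i)^+\|_2\le\|g-Pd_i\|_2,\qquad i=1,2 .
\]
So $j(w-d)^+$ is bounded in $L^2(Q)$. In the limit we obtain
\[
w_\tau\in W_0,\qquad 0\le\zeta_\tau:=g-Pw_\tau\in L^2(Q),\qquad\zeta_\tau(d-w_\tau)=0 .
\]
Let $\tau T\|k\|_\infty\le\kappa/8$. Then $\zeta_\tau=0$ on $\{d>\kappa/8\}$. By \eqref{eq:fold} and \eqref{eq:sv}, $(u+sw_\tau,s\zeta_\tau)$ is a pair for $f+\tau h_\tau$, where
\[
h_\tau:=sk+\Gamma z_\tau .
\]
By \eqref{eq:nu} and \eqref{eq:fold},
\[
\tilde c_f(q)+\tau\int kq-\Phi(\tau k)=\int\zeta_\tau q+\int(d-w_\tau)\,\nu_q\le3\tilde c_{f+\tau h_\tau}(q).
\]

It remains to prove that $h_\tau$ converges. The term $z_\tau Ps$ converges in $L^1(Q)$ by dominated convergence. Choose a smooth $\gamma\ge0$ which is supported in $[\kappa/4,3\kappa/4]$ and equals $1$ on $[\kappa/3,2\kappa/3]$. Put $\chi:=\gamma(y)$, and define $P\chi\in L^1(Q)$ in the same way as $Ps$. On $\{\chi\ne0\}$ we have $d\ge\kappa/4$, and thus $\xi=\zeta_\tau=0$. So $e:=z_\tau-z_{\tau'}$ satisfies $\chi Pe=0$. Now \eqref{eq:product} with $v=w=e$ gives
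\[
2\alpha\int\chi|\nabla e|^2\le\int e^2|P\chi|+C\|e\nabla\chi\|_2\|\nabla e\|_2 .
\]
The right-hand side tends to zero as $\tau,\tau'\downarrow0$. Since $\chi=1$ wherever $\nabla s\ne0$, the term $(a+a^\top)\nabla s\cdot\nabla z_\tau$ converges in $L^1(Q)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) By Lemma~\ref{lem:gaps}(ii), the derivative at any G\^ateaux point $g$ is $L[q]$ with $q\in\tilde\C(g)$. By \eqref{eq:L1b}, limits of such $q$ as $g\to f$ lie in $\tilde\C(f)$. Hence
\[
\partial_B^X\tilde S(f)=\{L[q]:q\in B\}
\]
for a closed set $B\subset\tilde\C(f)$.

Let $k\in L^\infty(Q)$ and $m_k:=\min_{q\in\tilde\C(f)}\int kq$, so that $\Phi(\tau k)\le\tau m_k$. Let $h$ be the limit of the $h_\tau$ from Lemma~\ref{lem:unfold}. Given $x\in X$, choose G\^ateaux points $f+\tau x_\tau$ with $x_\tau\to x$ in $X$, and let $q_\tau\in\tilde\C(f+\tau x_\tau)$. Since $\tilde c_f\ge0$, Lemma~\ref{lem:unfold} and \eqref{eq:L1b} give
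\[
\tau\int kq-\tau m_k\le3\tilde c_{f+\tau x_\tau}(q)+6T\tau\|x_\tau-h_\tau\|_1\qquad\forall q\in\K_0 .
\]
It follows that $\int kq_\tau\le m_k+6T\|x_\tau-h_\tau\|_1$. Cluster points of $q_\tau$ lie in $B$, so
\[
\inf_{q\in B}\int kq\le m_k+6T\|x-h\|_1 .
\]
As $X$ is dense in $L^1(Q)$, this infimum equals $m_k$. Lemma~\ref{lem:criterion} gives $B=\tilde\C(f)$.

(ii) Let $\|h\|_2=1$ and $L\in\partial_B^X\tilde S(f+\tau h)$. By (i) there are $q_j\in\K_0$ with $L[q_j]\WOT L$ and $\tilde c_{f+\tau h}(q_j)\to0$. Let $h^R$ be the truncation of $h$ at $\pm R$, so that $\|h-h^R\|_1\le1/R$. By \eqref{eq:L1b},
\[
\limsup_j\tilde c_{f+\tau h^R}(q_j)\le2T\tau/R .
\]
From \eqref{eq:rem} and Lemma~\ref{lem:gaps}(i) we get
\[
\|\tilde S(f+\tau h^R)-\tilde S(f)-\tau Lh^R\|_1\le14T\tau/R+o(\tau),
\]
where, for fixed $R$, the last term is uniform in $h$ and $L$. Replacing $h^R$ by $h$ changes the left-hand side by at most $2T\tau/R$. Since $R$ is arbitrary, the quotient
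\[
\tau^{-1}\big(\tilde S(f+\tau h)-\tilde S(f)-\tau Lh\big)
\]
tends to zero in $L^1(Q)$, uniformly in $h$ and $L$. It is bounded in $\V\cap L^\infty(0,T;L^2(\Omega))$, which embeds into $L^{2+4/n}(Q)$. By interpolation it tends to zero in $L^2(Q)$.

(iii) Suppose first that $f_\rho=f$. The pair $(u_\rho-\rho\xi_\rho,\xi_\rho)$ satisfies \eqref{eq:compl}. By monotonicity,
\[
\alpha\|u_\rho-u\|_\V^2\le\int(\xi-\xi_\rho)(u_\rho-u)\le\rho\int(\xi-\xi_\rho)\,\xi_\rho .
\]
So $\|\xi_\rho\|_2\le\|\xi\|_2$ and $u_\rho\to u$ in $\V$. It follows that $\xi_\rho\to\xi$ weakly, and hence strongly, in $L^2(Q)$. For general $f_\rho$, Lemma~\ref{lem:L1} then gives $\xi_\rho\to\xi$ in $L^1(Q)$.

Let $q_\rho=q_{\mu_\rho}$. The functions $q_\rho\chi_{\{\xi_\rho\ne0\}}=\rho\nu_{q_\rho}$ are uniformly bounded and tend to $0$ in $L^1(Q)$. Hence $\int|\xi_\rho|q_\rho\to0$, and so $\int|\xi|q_\rho\to0$. On $\{\mu_\rho\ne0\}$ we have
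\[
d\le|u_\rho-u|\le G\big(|f_\rho-f|+|\xi_\rho-\xi|\big).
\]
By \eqref{eq:nu1}, the second term of $\tilde c_f(q_\rho)$ also tends to zero. The claim follows from (i).
\end{proof}

\section{Optimal control of the parabolic obstacle problem}
We return to Assumption~\ref{ass:main}. Let $F_{ad}\subset L^2(Q)$ be nonempty, closed and convex. Let $J\colon L^2(Q)\times L^2(Q)\to\R$ be continuously Fr\'echet differentiable, and sequentially lower semicontinuous under strong convergence in the first argument and weak convergence in the second. Consider
\begin{equation}\label{eq:OC}
\min_{f\in F_{ad}}J(S(f),f).
\end{equation}
The following condition is the parabolic counterpart of the one proposed in \cite{RW} and proved in \cite{AW}. It needs no continuity of the state or of the obstacle.

\begin{theorem}\label{thm:oc}
Let $\bar f$ be a local minimiser of \eqref{eq:OC} and let $\bar u=S(\bar f)$. Then there is an $L\in\partial_B^{L^2(Q)}S(\bar f)$ with
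\[
0\in L^*J_u(\bar u,\bar f)+J_f(\bar u,\bar f)+N_{F_{ad}}(\bar f),
\]
where $N_{F_{ad}}$ denotes the normal cone.
\end{theorem}
\begin{proof}
We use the localisation argument of \cite{Bar,AW}, with a $C^1$ penalty satisfying Assumption~\ref{ass:pen}. By Lemma~\ref{lem:compact}, $\RR$ is a norm compact set of compact operators on $L^2(Q)$. Hence $h_j\weaklyto0$ in $L^2(Q)$ implies $\sup_\mu\|L_\mu h_j\|_2\to0$. By \eqref{eq:secant}, each $S_\rho$ is therefore weak-to-strong continuous on $L^2(Q)$. Together with Proposition~\ref{prop:conv}, we also see that $f_\rho\weaklyto f$ implies $S_\rho(f_\rho)\to S(f)$ in $L^2(Q)$.

Let $\bar f$ be optimal in $F_{ad}\cap U$, where $U$ is a closed ball around $\bar f$. The functional
\[
f\mapsto J(S_\rho(f),f)+\tfrac12\|f-\bar f\|_2^2
\]
has a minimiser $f_\rho$ on $F_{ad}\cap U$. Along a sequence $\rho\to0$ we have $f_\rho\weaklyto f$, and comparison with $\bar f$ gives
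\[
J(S(f),f)+\tfrac12\limsup\|f_\rho-\bar f\|_2^2\le J(\bar u,\bar f)\le J(S(f),f).
\]
So $f_\rho\to\bar f$, and $u_\rho:=S_\rho(f_\rho)\to\bar u$. For small $\rho$ the point $f_\rho$ is interior to $U$, whence
\[
0\in S_\rho'(f_\rho)^*J_u(u_\rho,f_\rho)+J_f(u_\rho,f_\rho)+f_\rho-\bar f+N_{F_{ad}}(f_\rho).
\]
By Theorems~\ref{thm:main} and~\ref{thm:pen}, a subsequence of $S_\rho'(f_\rho)$ converges in operator norm to some $L\in\partial_B^{L^2(Q)}S(\bar f)$. The normal cone map has a closed graph, so we may pass to the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} A. Alphonse and G. Wachsmuth, \emph{Subdifferentials and penalty approximations of the obstacle problem}, arXiv:2412.13029.
\bibitem{Bar} V. Barbu, \emph{Optimal Control of Variational Inequalities}, Pitman, 1984.
\bibitem{BeL} M. Beiglb\"ock and D. Lacker, \emph{Denseness of adapted processes among causal couplings}, arXiv:1805.03185.
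\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, American Mathematical Society, 2000.
\bibitem{Ber} C. Bertucci, \emph{Optimal stopping in mean field games, an obstacle problem approach}, J. Math. Pures Appl. 120 (2018).
\bibitem{BC} S. Blomeyer and C. Christof, \emph{Directional differentiability for the solution map of the bilateral parabolic obstacle problem}, arXiv:2609.12979.
\bibitem{BDT} G. Bouveret, R. Dumitrescu and P. Tankov, \emph{Mean-field games of optimal stopping: a relaxed solution approach}, SIAM J. Control Optim. 58 (2020).
\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).
\bibitem{Chr} C. Christof, \emph{Sensitivity analysis and optimal control of obstacle-type evolution variational inequalities}, SIAM J. Control Optim. 57 (2019).
\bibitem{CW1} C. Christof and G. Wachsmuth, \emph{Semismoothness for solution operators of obstacle-type variational inequalities with applications in optimal control}, arXiv:2112.12018.
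\bibitem{CW2} C. Christof and G. Wachsmuth, \emph{Energy space Newton differentiability for solution maps of unilateral and bilateral obstacle problems}, arXiv:2308.15289.
\bibitem{DMG} G. Dal Maso and A. Garroni, \emph{New results on the asymptotic behavior of Dirichlet problems in perforated domains}, Math. Models Methods Appl. Sci. 4 (1994).
\bibitem{Lin} J. Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. 15 (1966).
\bibitem{MP} F. Mignot and J.-P. Puel, \emph{In\'equations d'\'evolution paraboliques avec convexes d\'ependant du temps. Applications aux in\'equations quasi-variationnelles d'\'evolution}, Arch. Rational Mech. Anal. 64 (1977).
\bibitem{PZ} A. Piunovskiy and Y. Zhang, \emph{Extreme occupation measures in Markov decision processes with a cemetery}, arXiv:2307.03158.
\bibitem{RU} A.-T. Rauls and S. Ulbrich, \emph{On the characterization of generalized derivatives for the solution operator of the bilateral obstacle problem}, arXiv:2008.04358.
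\bibitem{RW} A.-T. Rauls and G. Wachsmuth, \emph{Generalized derivatives for the solution operator of the obstacle problem}, Set-Valued Var. Anal. 28 (2020); arXiv:1806.05052.
\bibitem{Sim} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987).
\end{thebibliography}

\end{document}
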